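\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cn}{\mathrm{c}}

\begin{document}

\title{Crossing numbers of random two-bridge knots\\ via random Fibonacci sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Even-Zohar and Krishnan found the exact distribution of the crossing number in the billiard table model of random two-bridge knots. We give a short proof of their formula. The numerator and denominator of the knot's fraction are consecutive terms of a random Fibonacci sequence, and their joint distribution follows from Pascal's rule by a single induction.
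\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Few models of random knots allow the distribution of an invariant to be computed exactly; see \cite{EZ} for a survey. One that does is the billiard table model of Cohen and Krishnan \cite{CK}, built on the Chebyshev diagrams of Koseleff and Pecker \cite{KP}.

Let $n\equiv 0$ or $1 \pmod 3$. A ball that leaves a corner of a $3\times(n+1)$ table at $45^\circ$ crosses its own path $n$ times before it reaches another corner. Close the path by an arc outside the table, and let independent fair coins choose the upper strand at each crossing. The result is a random diagram $D_n$ of a knot $K_n$, which is either trivial or two-bridge. Write $\cn(K_n)$ for its crossing number. We give a new proof of the main theorem of Cohen, Even-Zohar and Krishnan \cite{CEK}.

\medskip
\noindent\textbf{Theorem \ref{thm:crossing}.}
\textit{For $n\equiv0$ or $1\pmod 3$ and $3\le c\le n$,
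$$ P[\cn(K_n)=c] \;=\; \frac{1}{2^{n-1}}\sum_{\substack{0\le k\le c-2\\ c+k\equiv n \ (\mathrm{mod}\ 3)}} \binom{c-2}{k}\, F\left(\frac{n-c-k}{3},\;c+k\right), $$
where}
\begin{equation}\label{eq:F}
F(m,\ell) \;=\; \tfrac{m^2+(\ell+5)m+2}{2}\binom{3m+\ell}{m}-\tfrac{m^2+(2\ell+9)m+\ell^2+7\ell+2}{2}\binom{3m+\ell}{<m}.
\end{equation}

\medskip
\noindent\textit{Notation.}
We write $\binom{n}{<m}=\sum_{0\le j<m}\binom nj$. Binomial coefficients with a negative lower index vanish, so $F(m,\ell)=0$ for $m<0$. The coefficient of $x^m$ in a power series $G$ is denoted by $[x^m]G$, and it is zero unless $m$ is a nonnegative integer.
\medskip

The only earlier proof that we know is the one in \cite{CEK}. It encodes diagrams as binary words, and counts the words that arise from a reduced word by inserting triples of letters. Insertions in the interior are put in a canonical order and recorded by an injective map. The image of that map is found by analyzing a stack algorithm, and is counted by the ballot theorem. A second normal form then deals with insertions at the two ends.

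Here we follow the fraction of the knot as crossings are added one at a time. A given fraction can be reached from only two others, so its probability satisfies Pascal's rule. One induction, Proposition~\ref{prop:walk}, and one geometric series replace all of the steps above, and no reduction moves are used. From knot theory we need only the classical description of two-bridge knots and their crossing numbers by continued fractions.

The same calculation gives two further results of \cite{CEK}: the probability of each individual knot (Theorem~\ref{thm:knot}), and the linear growth of $\cn(K_n)$ (Corollary~\ref{cor:beta}).

Several of the ingredients are known. The tree in Section~\ref{sec:fractions}, with its lengths and crossing numbers, is the free monoid of Koseleff and Pecker \cite[Section 3]{KP}. Random Fibonacci sequences were studied by Viswanath \cite{Vis}. Rittaud \cite{Rit} described the shortest such sequence ending in a given pair of terms; see also Janvresse, Rittaud and de la Rue \cite{JRR} for the relation to continued fractions. Closest to Proposition~\ref{prop:walk} is the work of Hare and Saunders \cite{HS}. They show that the number of sequences with a given number of terms that end in a given pair depends only on the length of the shortest one, and they derive recurrences and asymptotics for it. What we add is an explicit solution of the recurrence and its application to $K_n$. Everything that we use about these sequences is proved below.

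\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:fractions} turns the random knot into a random walk on fractions, and Section~\ref{sec:walks} computes the distribution of the walk. Sections~\ref{sec:knot} and~\ref{sec:crossing} treat individual knots and crossing numbers. The proof of Theorem~\ref{thm:crossing} does not use Section~\ref{sec:knot}.

\section{Billiard table diagrams and their fractions}
\label{sec:fractions}

For nonzero integers $a_1,\dots,a_j$, the \emph{Conway normal form} $C(a_1,\dots,a_j)$ is a four-plat diagram in which one strand has no crossings. The other three form twist regions of $|a_1|,\dots,|a_j|$ crossings, placed alternately in two rows. The sign of $a_i$ gives the direction of twisting, with the convention that positive entries produce an alternating diagram. Its \emph{fraction}, always written in lowest terms, is
$$ \frac pq \;=\; [a_1,\dots,a_j] \;=\; a_1+\frac{1}{[a_2,\dots,a_j]} \;\in\; \mathbb{Q}\cup\{1/0\}. $$
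We use two classical facts; see \cite{KL} and \cite[Section 2]{KP}.

\begin{itemize}
\item[(A)] (Schubert \cite{Sch}, Conway \cite{Con}.) The knot or link represented by a Conway normal form depends only on its fraction, and is denoted by $S(p/q)$. Its mirror image is $S(-p/q)$. It is a knot exactly when $p$ is odd, and it is the unknot exactly when $|p|=1$. For $p,p'>0$, we have $S(p/q)=S(p'/q')$ if and only if $p'=p$ and $q'\equiv q^{\pm1}\pmod p$.
\item[(B)] If $p>q>0$ and $p/q=[a_1,\dots,a_j]$ with all $a_i>0$, then $S(p/q)$ has crossing number $a_1+\dots+a_j$. This is a case of the minimality of reduced alternating diagrams \cite{Kau,Mur,Thi}.
\end{itemize}
From the last sentence of (A), Theorem~\ref{thm:crossing} needs only that adding a multiple of $p$ to $q$ does not change the knot.

\begin{definition}
A \emph{pair} is an ordered pair $(p,q)$ of coprime nonnegative integers. All pairs except $(1,0)$ and $(0,1)$ are called \emph{positive}. The \emph{Fibonacci walk} $X_0,X_1,\dots$ starts at $X_0=(1,0)$, and at each step a fair coin chooses between the moves
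$$ (p,q)\to(p+q,\,p) \qquad\text{and}\qquad (p,q)\to(|p-q|,\,p). $$
In particular, $X_1=(1,1)$.
\end{definition}

\begin{lemma}\label{lem:knotwalk}
Up to mirror image, $K_n$ is distributed as $S(p/q)$ with $(p,q)=X_n$.
\end{lemma}

\begin{proof}
The crossings of $D_n$ lie alternately in two rows, and the closing arc is a fourth strand without crossings. Thus, as observed in \cite[Section 2]{KP}, $D_n$ is a Conway normal form $C(e_n,\dots,e_1)$ with $e_i=\pm1$. Switching a crossing changes the sign of its entry, so the $e_i$ are independent and uniform. We have $[e_i,\dots,e_1]=u_i/u_{i-1}$, where
$$ u_{-1}=0,\qquad u_0=1,\qquad u_i=e_iu_{i-1}+u_{i-2}. $$
Given $e_1,\dots,e_{i-1}$, one choice of $e_i$ makes $|u_i|$ the sum of $|u_{i-1}|$ and $|u_{i-2}|$, and the other makes it their absolute difference. Hence $(|u_i|,|u_{i-1}|)$ is the Fibonacci walk.
\end{proof}

Next we arrange the positive pairs in a binary tree. The root $(1,1)$ is on level $1$, and $(p,q)$ has the \emph{short child} $(p+q,p)$ and the \emph{long child} $(q,p+q)$. A positive pair $(p,q)\ne(1,1)$ has exactly one parent: it is the short child of $(q,p-q)$ if $p>q$, and the long child of $(q-p,p)$ if $p<q$. The parent has a smaller sum of entries, so every positive pair occurs in the tree exactly once.

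\begin{definition}
Let $E(p,q)=(q,|p-q|)$. The \emph{length} $\ell(p,q)$ of a positive pair is the least number of applications of $E$ that take it to $(1,0)$.
\end{definition}

The map $E$ sends the long child to the short child, the short child to the parent, and the root to $(1,0)$. So all lengths are finite, and
\begin{equation}\label{eq:length}
\ell(1,1)=1,\qquad \ell(p+q,p)=\ell(p,q)+1,\qquad \ell(q,p+q)=\ell(p,q)+2.
\end{equation}
For example, level $3$ consists of $(3,2)$, $(1,3)$, $(3,1)$, $(2,3)$, with lengths $3,4,4,5$. The next lemma corresponds to the count of reduced words in \cite[Section 5]{CEK}.

\begin{lemma}\label{lem:level}
Let $c\ge2$. Exactly $\binom{c-2}{k}$ pairs with $p>q>0$ satisfy $\cn(S(p/q))=c$ and $\ell(p,q)=c+k$.
\end{lemma}

\begin{proof}
Up to the order of the entries, passing to the parent subtracts the smaller entry from the larger. If $p/q=[a_1,\dots,a_j]$ with all $a_i>0$, then Euclid's algorithm reaches $(1,1)$ after $a_1+\dots+a_j-1$ such subtractions. By (B), the pairs with $p>q>0$ and crossing number $c$ are therefore the short children on level $c$. The path from the root to such a pair has $c-1$ steps, of which the last is short and the others are arbitrary. By \eqref{eq:length}, the length is $c$ plus the number of long steps.
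\end{proof}

\subsection*{Main proof idea}
The walk enters a pair of length $\ell>1$ from one pair of length $\ell-1$ and from one of length $\ell+2$. In the variables $n$ and $m=(n-\ell)/3$, the resulting recurrence is Pascal's rule. It is solved by $[x^m](1+x)^nR(x)$ for any power series $R$, and the behavior of the walk at the root determines $R$, which turns out to be a rational function. It then remains to add up the pairs with a given crossing number.

\section{Counting walks}
\label{sec:walks}

\subsection{Walks that end at a given pair}
Put
$$ G_n(x) \;=\; \frac{(1+x)^{n+1}(1-2x)}{(1-x)^2}. $$

\begin{proposition}\label{prop:walk}
Let $n\ge1$, let $(p,q)$ be a positive pair of length $\ell$, and put $m=(n-\ell)/3$. Then
$$ 2^{n-1}\,P[X_n=(p,q)] \;=\; [x^m]\,G_n. $$
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, both sides are $1$ at the root and $0$ elsewhere. Let $n\ge2$. The walk can enter $(p,q)$ precisely from the pairs $(q,r)$ with $p=|q\pm r|$, that is, from
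$$ E(p,q)=(q,|p-q|) \qquad\text{and}\qquad (q,p+q). $$
The two moves out of a positive pair lead to different pairs, each with probability $\frac12$.

If $(p,q)\ne(1,1)$, then both predecessors are positive, with lengths $\ell-1$ and $\ell+2$. By induction,
\begin{equation}\label{eq:pascal}
2^{n-1}P[X_n=(p,q)] \;=\; [x^m]G_{n-1}+[x^{m-1}]G_{n-1} \;=\; [x^m]G_n.
\end{equation}

If $(p,q)=(1,1)$, then $n=3m+1$. The second predecessor contributes $[x^{m-1}]G_{n-1}$ as before. The first is $(1,0)$, which moves to $(1,1)$ with certainty. So \eqref{eq:pascal} holds again, provided that
$$ 2^{n-1}P[X_{n-1}=(1,0)] \;=\; [x^m]G_{n-1}. $$
For $n=2,3$ both sides vanish, so let $n\ge4$. The walk returns to $(1,0)$ only through the steps $(1,1)\to(0,1)\to(1,0)$, which have probabilities $\frac12$ and $1$. By induction, the left side is $2^{n-2}P[X_{n-3}=(1,1)]=4[x^{m-1}]G_{n-3}$. Since $(1+x)^2-4x=(1-x)^2$, the right side minus the left side equals
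$$ [x^m]\,(G_{n-1}-4x\,G_{n-3}) \;=\; [x^m]\,(1+x)^{n-2}(1-2x). $$
This is zero if $m$ is not an integer, and otherwise it is $\binom{3m-1}{m}-2\binom{3m-1}{m-1}=0$.
\end{proof}

\subsection{Walks that end in a given family}
Lemma~\ref{lem:level} counts only pairs with $p>q$, so we group the remaining pairs around these.

\begin{definition}
The \emph{family} $\Phi(p,q)$ of a pair with $p>q>0$ consists of all pairs $(p,q')$ with $q'\equiv\pm q\pmod{2p}$.
\end{definition}

The families partition the pairs whose first entry is at least $2$. By (A), all members of $\Phi(p,q)$ represent $S(p/q)$ or its mirror image. Put
$$ H_n(x) \;=\; \frac{1+x}{1-x}\,G_n(x) \;=\; \frac{(1+x)^{n+2}(1-2x)}{(1-x)^3}. $$

\begin{lemma}\label{lem:family}
Let $n\ge1$, let $(p,q)$ be a pair of length $\ell$ with $p>q>0$, and put $m=(n-\ell)/3$. Then
$$ 2^{n-1}\,P[X_n\in\Phi(p,q)] \;=\; [x^m]\,H_n. $$
\end{lemma}

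\begin{proof}
The family consists of $(p,q)$ and the two pairs $(p,2tp\pm q)$ for each $t\ge1$. For $r>-p$, three applications of $E$ give
\begin{equation}\label{eq:three}
(p,\,2p+r)\;\mapsto\;(2p+r,\,p+r)\;\mapsto\;(p+r,\,p)\;\mapsto\;(p,\,|r|).
\end{equation}
Hence both pairs $(p,2tp\pm q)$ have length $\ell+3t$. Summing Proposition~\ref{prop:walk} over the family gives $[x^m](1+2x+2x^2+\cdots)\,G_n=[x^m]H_n$.
\end{proof}

A telescoping sum puts this coefficient in the form \eqref{eq:F}.

\begin{lemma}\label{lem:F}
If $m$ and $\ell$ are integers and $n=3m+\ell\ge0$, then $[x^m]H_n=F(m,\ell)$.
\end{lemma}

\begin{proof}
Both sides vanish for $m<0$, so let $m\ge0$. Write \eqref{eq:F} as $F(m,\ell)=A\binom nm-B\binom{n}{<m}$. We have
$$ \frac{H_n}{(1+x)^n}=\frac{1-3x^2-2x^3}{(1-x)^3}=1+\sum_{d\ge1}w_d\,x^d, \qquad w_d=\tbinom{d+2}{2}-3\tbinom d2-2\tbinom{d-1}{2}=-2d^2+6d-1. $$
Let $T_j=\frac12\, j\,(2j+\ell-m+5)\binom nj$, so that $T_0=0$ and $T_m=(A-1)\binom nm$. For $0\le j<m$ and $d=m-j$, the identity $(j+1)\binom{n}{j+1}=(n-j)\binom nj$ gives
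$$ T_{j+1}-T_j=\tfrac{(2m+\ell+d)(m+\ell+7-2d)-(m-d)(m+\ell+5-2d)}{2}\binom nj=(B+w_d)\binom nj. $$
Therefore
\[ [x^m]H_n=\binom nm+\sum_{j=0}^{m-1}w_{m-j}\binom nj=\binom nm+T_m-B\binom{n}{<m}=F(m,\ell). \qedhere \]
\end{proof}

\section{The knot probability function}
\label{sec:knot}

To find the probability of a single knot, we only have to list the families that represent it.

\begin{theorem}[{\cite[Theorem 4.1]{CEK}}]\label{thm:knot}
Each nontrivial two-bridge knot $K$ has a multiplicity $r\in\{1,2,4\}$ and two lengths $\ell_0\equiv0$ and $\ell_1\equiv1\pmod 3$ such that
$$ P[K_n=K] \;=\; \frac{r}{2^n}\,F\left(\frac{n-\ell_i}{3},\;\ell_i\right) \qquad\text{whenever } n\equiv i\pmod 3. $$
For $n\in\{3m,3m+1\}$, the unknot has probability $F(m,0)/8^m$.
\end{theorem}

\begin{proof}
Modulo $2$, the walk cycles through $(1,0),(1,1),(0,1)$. By Proposition~\ref{prop:walk}, it can reach a pair of length $\ell$ at time $\ell$. So for odd $p$ and $i\in\{0,1\}$, we have $\ell(p,q)\equiv i\pmod 3$ exactly when $q\equiv i\pmod 2$.

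Write $K=S(p/s)$ with $p\ge3$ odd, and let $n\equiv i\pmod 3$. There are unique $q,q^*\in\{1,\dots,p-1\}$ of parity $i$ with $q\equiv\pm s$ and $q^*\equiv\pm s^{-1}\pmod p$. They coincide exactly when $s^2\equiv\pm1\pmod p$, a condition that does not involve $i$. By (A), $X_n$ represents $K$ or its mirror image if and only if it lies in $\Phi(p,q)\cup\Phi(p,q^*)$.

To see that $\ell(p,q)=\ell(p,q^*)$, we use the transposition argument of \cite[Section 3]{KP}. Short and long children are obtained by applying the symmetric matrices $U=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, and the root is the first column of $U$. So $(p,q)$ is the first column of a product of these matrices that begins and ends with $U$. The transpose is the reversed product. Its first column is thus a pair $(p,q')$ of the same length with $p>q'>0$, and $q'$ has parity $i$. Since the determinant is $\pm1$, we have $qq'\equiv\pm1\pmod p$, and so $q'=q^*$.

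Call the common length $\ell_i$. By Lemmas~\ref{lem:family} and~\ref{lem:F}, the probability of $K$ up to mirror image is as stated, with $r=2\,|\{q,q^*\}|$. Switching all crossings preserves the distribution of $D_n$, so $r$ is halved if a chiral $K$ is distinguished from its mirror image.

The unknot occurs when the first entry of $X_n$ is $1$. This means that for some $t\ge0$ we have $X_{3m+1}=(1,2t+1)$ if $n=3m+1$, and $X_{3m+1}=(2t+1,1)$ if $n=3m$. Both pairs have length $3t+1$: the first by \eqref{eq:three}, and the second because $E^3(2t+1,1)=(2t-1,1)$ for $t\ge1$. In either case the probability is
\[ 8^{-m}\,[x^m]\frac{G_{3m+1}}{1-x} \;=\; 8^{-m}\,[x^m]H_{3m} \;=\; 8^{-m}F(m,0). \qedhere \]
\end{proof}

\section{Crossing number distribution}
\label{sec:crossing}

\begin{theorem}[{\cite[Theorem 5.1]{CEK}}]\label{thm:crossing}
For $n\equiv0$ or $1\pmod 3$ and $3\le c\le n$,
$$ P[\cn(K_n)=c] \;=\; \frac{1}{2^{n-1}}\sum_{\substack{0\le k\le c-2\\ c+k\equiv n \ (\mathrm{mod}\ 3)}} \binom{c-2}{k}\, F\left(\frac{n-c-k}{3},\;c+k\right). $$
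\end{theorem}

\begin{proof}
Mirror images have the same crossing number, and a pair that represents a nontrivial knot lies in exactly one family. So by Lemma~\ref{lem:knotwalk}, the required probability is the sum of $P[X_n\in\Phi(p,q)]$ over the pairs with $p>q>0$ and $\cn(S(p/q))=c$. By Lemma~\ref{lem:level}, exactly $\binom{c-2}{k}$ of these pairs have length $c+k$. By Lemmas~\ref{lem:family} and~\ref{lem:F}, each of them contributes $2^{1-n}F(\frac{n-c-k}{3},c+k)$ if $c+k\equiv n\pmod 3$, and nothing otherwise.
\end{proof}

\begin{example}
For $n=6$ we have $H_6=1+9x+36x^2+\cdots$. The crossing numbers $3,4,5,6$ have probabilities $\frac{9}{32},\frac1{32},\frac3{32},\frac1{32}$, and the unknot has the remaining probability $\frac{36}{64}$.
\end{example}

\begin{corollary}[{\cite[Corollary 5.2]{CEK}}]\label{cor:beta}
The ratio $\cn(K_n)/n$ converges in probability to $\beta=\frac{\sqrt5-1}{4}$.
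\end{corollary}

\begin{proof}
Let $m,\ell\ge0$ and $n=3m+\ell\ge2$. Dropping the negative term in \eqref{eq:F}, we get for every $z>0$
$$ F(m,\ell)\;\le\; n^2\binom nm\;\le\; n^2(1+z^3)^n z^{\ell-n}. $$
With $\ell=0$ and $z^3=\frac12$, this bound and Theorem~\ref{thm:knot} show that the probability of the unknot tends to zero. For $c\ge3$, Theorem~\ref{thm:crossing} and the binomial theorem give
\begin{equation}\label{eq:tail}
P[\cn(K_n)=c]\;\le\;2n^2\left(\frac{1+z^3}{2z}\right)^{n}(z+z^2)^c.
\end{equation}
Fix $\gamma\ne\beta$ and let $g(z)=\ln\frac{1+z^3}{2z}+\gamma\ln(z+z^2)$. At $z_0=\frac{\sqrt5-1}{2}$ both logarithms vanish, and $g'(z_0)=\sqrt5\,(\gamma-\beta)$. If $\gamma>\beta$, choose $z$ slightly below $z_0$, so that $g(z)<0$ and $z+z^2<1$. Summing \eqref{eq:tail} over $\gamma n\le c\le n$ gives at most $2n^3e^{ng(z)}$, which tends to zero. If $\gamma<\beta$, a value of $z$ slightly above $z_0$ gives the same bound for the sum over $3\le c\le\gamma n$.
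\end{proof}

\end{document}
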